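\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\px}{\partial_{x}}

\title[Propagation of regularity for the fKdV equation]{A short proof of the propagation of regularity for the fractional Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study real solutions of the fractional Korteweg-de Vries equation
\[
\partial_{t}u-D_{x}^{\alpha}\px u+u\px u=0,\qquad 0<\alpha<1.
\]
Mendez proved that Sobolev regularity of the datum on a right half-line spreads to the left with infinite speed, with a local gain of $\alpha/2$ derivatives. His argument is a double induction on the number of derivatives, based on commutator expansions and fractional Leibniz rules.

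We obtain the theorem from one energy estimate, in which each dyadic piece of the solution has its own explicit weight. The proof is self-contained and needs no induction, no pseudo-differential calculus and no approximation by smooth solutions. It applies to real orders of regularity, to every $\alpha>0$, and to every solution $u\in C_{T}H^{s}_{x}$, $s>1/2$, with $\px u\in L^{1}_{T}L^{\infty}_{x}$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the one-sided regularity of real solutions of the initial value problem (IVP)
\begin{equation}\label{ivp}
\left\{
\begin{array}{ll}
\partial_{t}u-D_{x}^{\alpha}\px u+u\px u=0, & x\in\R,\ 0\leq t\leq T,\\
u(x,0)=u_{0}(x).&
\end{array}
\right.
\end{equation}
Here $D_{x}^{\rho}$ is the Fourier multiplier with symbol $|\xi|^{\rho}$. For $0<\alpha<1$ this is the fractional Korteweg-de Vries (fKdV) equation, while $\alpha=1$ and $\alpha=2$ give the Benjamin-Ono and KdV equations.

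Let $\cH$ be the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$. By a \emph{derivative of order} $\rho\geq0$ we mean one of the operators $\pm D_{x}^{\rho}$, $\pm\cH D_{x}^{\rho}$. Since $\px=-\cH D_{x}$, the operators $\px^{j}D_{x}^{\theta}$ and $\cH\px^{j}D_{x}^{\theta}$ are derivatives of order $j+\theta$.

Solutions of the fKdV equation are supplied by a theorem of Linares, Pilod and Saut.

\begin{thm}[\cite{LPS}]\label{lwp}
If $0<\alpha<1$, $s>\frac32-\frac{3\alpha}{8}$ and $u_{0}\in H^{s}(\R)$, then for some $T=T(\|u_{0}\|_{H^{s}})>0$ the IVP \eqref{ivp} has exactly one solution with
\begin{equation}\label{class}
u\in C([0,T]:H^{s}(\R)),\qquad \px u\in L^{1}([0,T]:L^{\infty}(\R)).
\end{equation}
\end{thm}

Building on the weighted energy method of Kato \cite{Kato}, Isaza, Linares and Ponce discovered that extra regularity of $u_{0}$ on a right half-line travels to the left with infinite speed. They treated the KdV equation in \cite{ILP1} and the Benjamin-Ono equation in \cite{ILP2}. Mendez then dealt with $1<\alpha<2$ in \cite{M1} and with the fKdV equation in \cite{M2}. The five estimates in the main theorem of the latter paper can be collected as follows.

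\begin{thm}[{\cite[Theorem A]{M2}}]\label{mendez}
Let $0<\alpha<1$, $s>2-\frac{\alpha}{2}$, and let $u$ solve \eqref{ivp} in the class \eqref{class}. Assume that $\px^{m}u_{0}\in L^{2}((x_{0},\infty))$ for some $x_{0}\in\R$ and some integer $m\geq2$. Put
\[
\Theta=\left\{\tfrac{\alpha n}{2}:\ n=0,1,\dots,\lceil\tfrac{2}{\alpha}\rceil-1\right\}\cup\left\{1-\tfrac{\alpha}{2}\right\}.
\]
Then, for all $v\geq0$, $\epsilon>0$ and $\tau>4\epsilon$, the bound
\begin{equation}\label{mbound}
\begin{split}
&\sup_{0\leq t\leq T}\int_{x_{0}+\epsilon-vt}^{\infty}(\px^{j}D_{x}^{\theta}u)^{2}\dd x\\
&\quad+\int_{0}^{T}\!\!\int_{x_{0}+\epsilon-vt}^{x_{0}+\tau-vt}\Big\{\big(D_{x}^{j+\theta+\frac{\alpha}{2}}u\big)^{2}+\big(\cH D_{x}^{j+\theta+\frac{\alpha}{2}}u\big)^{2}\Big\}\dd x\dd t\leq c
\end{split}
\end{equation}
holds for $2\leq j\leq m-1$, $\theta\in\Theta$, and for $j=m$, $\theta=0$. If moreover $\px^{m}D_{x}^{\theta}u_{0}\in L^{2}((x_{0},\infty))$ for all $\theta\in\Theta$, it also holds for $j=m$, $\theta\in\Theta$.
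\end{thm}

\begin{rem}
Here $[0,T]$ is any interval on which the solution exists in the class \eqref{class}. In the 2019 preprint \cite{M2}, the estimate for $j=m$, $\theta=\alpha n/2>0$ is printed with integrals over $\R$. This is a misprint, and the proof given there concerns \eqref{mbound}. Indeed, a datum in $H^{2}\setminus H^{2+\alpha/2}$ with compact support in $(-\infty,x_{0})$ satisfies all the hypotheses, but makes the first integral over $\R$ infinite at $t=0$.
\end{rem}

The proof in \cite{M2} advances by at most $\alpha/2$ derivatives at a time, so it takes about $2/\alpha$ energy estimates to pass from one integer to the next. Its tools include the commutator expansion of Ginibre and Velo \cite{GV}, the Leibniz and commutator estimates of Li \cite{Li}, Calder\'on commutators, and the Bona-Smith approximation \cite{BS}.

A second line of work uses pseudo-differential calculus and the Kato-Ponce inequality \cite{KP}. In this way Kenig, Linares, Ponce and Vega \cite{KLPV} reached non-integer orders for KdV. The method was carried over to nonlocal equations by Freire, Mendez and Ria\~no \cite{FMR}, by Mendez \cite{M3}, and recently by Garz\'on and Ria\~no \cite{GR}; see also the survey \cite{LP}. It is noted in \cite{FMR,GR} that the main thing needed from the local theory is time integrability of $\|\px u\|_{\infty}$. For weak dispersion, $0<\alpha<1$, the paper \cite{M3} refers back to the double induction of \cite{M2}.

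One may ask whether the top order can be reached directly and by elementary means. We show that it can, and the argument gives a more general statement.

\begin{thmx}\label{A}
Let $\alpha>0$ and $r\geq s>\frac12$, and let $u$ be a real solution of \eqref{ivp} in the class \eqref{class}. Assume that
\[
A_{0}u_{0}\in L^{2}((x_{0},\infty))
\]
for some $x_{0}\in\R$ and some derivative $A_{0}$ of order $r$. Let $0\leq\rho\leq r$, and let $A_{1}$, $A_{2}$ be derivatives of orders $\rho$ and $\rho+\frac{\alpha}{2}$. Then, for all $v\geq0$ and $\tau>\epsilon>0$,
\begin{equation}\label{main}
\sup_{0\leq t\leq T}\int_{x_{0}+\epsilon-vt}^{\infty}(A_{1}u)^{2}\dd x+\int_{0}^{T}\!\!\int_{x_{0}+\epsilon-vt}^{x_{0}+\tau-vt}(A_{2}u)^{2}\dd x\dd t\leq c.
\end{equation}
The constant depends only on $\alpha,s,r,\rho,v,\epsilon,\tau,T$ and on the norms $\|u\|_{L^{\infty}_{T}H^{s}_{x}}$, $\|\px u\|_{L^{1}_{T}L^{\infty}_{x}}$ and $\|A_{0}u_{0}\|_{L^{2}((x_{0},\infty))}$.
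\end{thmx}

\begin{rem}
Theorem \ref{mendez} follows by applying Theorem \ref{A} with $s=1$ and $\rho=j+\theta$. For the first assertion take $A_{0}=\px^{m}$ and note that $\rho\leq m$, because $\Theta\subset[0,1)$. For the second take $A_{0}=\px^{m}D_{x}^{\theta}$. The restriction $s>2-\frac{\alpha}{2}$ is therefore unnecessary: every solution given by Theorem \ref{lwp} is covered.
\end{rem}

The induction in earlier proofs comes from the use of a cutoff $\chi$ that vanishes on the left. The errors it creates are not controlled by $\chi$ and $\chi'$, so they must be estimated at a previous stage, with a wider cutoff. We give the part of $u$ at frequency $N$ a strictly positive, increasing weight, of size at most $N^{2s}$ on the left and of size $N^{2r}$ on the right. This weight and its derivative are nearly constant over distances comparable to the wavelength $1/N$. As a result, at high frequency the dispersive term has a sign, with no remainder, and it absorbs the transport term. What is left of the nonlinearity is handled by Gronwall's inequality.

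The ingredients have classical sources. The energy identity with a moving monotone weight is that of \cite{Kato,ILP1}. Frequency-dependent weights on dyadic pieces are the idea behind Bony's two-microlocal spaces \cite{Bony2}. Lemma \ref{disp} is a G\aa rding-type inequality, and the symmetrization of the kernel in its proof is familiar from monotonicity formulas such as those of \cite{KM}. Lemma \ref{nonlin} is a weighted form of Bony's paralinearization (\cite{Bony1}, \cite[Chapter 2]{BCD}), a technique used for smoothing effects of water waves in \cite{ABZ,Zhu}. Lemma \ref{local} expresses pseudolocality and has counterparts in \cite{KLPV,FMR}. Our contribution is a choice of weights for which these elementary facts give \eqref{main} in one step.

Section \ref{s2} fixes the notation and Section \ref{s3} proves the three lemmas just mentioned. The weights are defined in Section \ref{s4}, and Theorem \ref{A} is proved in Section \ref{s5}.

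\section{Notation}\label{s2}

We write $\widehat{f}(\xi)=\int e^{-ix\xi}f(x)\dd x$, $\|\cdot\|_{p}=\|\cdot\|_{L^{p}(\R)}$ and $x_{+}=\max\{x,0\}$. The letters $M,N$ range over $\{1,2,4,\dots\}$. The notation $X\lesssim Y$ means $X\leq CY$, and constants never depend on $M$, $N$ or on the parameters $\lambda,\Lambda$ introduced below.

Fix a real even function $\psi\in C^{\infty}_{0}((-2,2))$ equal to $1$ on $[-1,1]$. For $\mu>0$ let $S_{\mu}$ be the multiplier with symbol $\psi(\xi/\mu)$, and put $P_{N}=S_{N}-S_{N/2}$. The symbol of $P_{N}$ vanishes unless $N/2<|\xi|<2N$, and its kernel is $NK(Nx)$ for a fixed real Schwartz function $K$. We have
\[
f=S_{1/2}f+\sum_{N}P_{N}f,\qquad \sum_{N}N^{2s}\|P_{N}f\|_{2}^{2}\lesssim\|f\|_{H^{s}}^{2}.
\]

Let $\kappa>0$ be a fixed exponent, to be chosen in Section \ref{s4}. A continuous function $w>0$ is called \emph{$\lambda$-slow} if it is bounded and
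\begin{equation}\label{slow}
w(x)\leq(1+\lambda|x-y|)^{\kappa}\,w(y)\qquad\text{for all }x,y\in\R.
\end{equation}
This condition becomes weaker as $\lambda$ increases.

\section{Commutator \& localization inequalities}\label{s3}

The first lemma deals with the dispersive term.

\begin{lem}\label{disp}
There are $c_{0},\delta>0$, depending only on $\alpha$ and $\kappa$, with the following property. Let $\varphi\in C^{1}(\R)$ be bounded, with $\varphi'$ $\delta N$-slow. Let $f\in L^{2}(\R)$ be real, with $\widehat{f}$ supported in $N/2\leq|\xi|\leq2N$. Then
\[
2\int\varphi f\,D_{x}^{\alpha}\px f\dd x\leq-c_{0}N^{\alpha}\int\varphi'f^{2}\dd x.
\]
\end{lem}

\begin{proof}
Replacing $f$ and $\varphi$ by $f(\cdot/N)$ and $\varphi(\cdot/N)$, we may take $N=1$. Extend $\xi|\xi|^{\alpha}$ from $\frac12\leq|\xi|\leq2$ to a smooth odd function $q$ on $\R$ such that $q'>0$ everywhere and $q(\xi)=\xi$ for large $|\xi|$. Put $2c_{0}=\min q'>0$, and define $\ell$ by $\widehat{\ell}(\xi)=i(q(\xi)-\xi)$. Then $\ell$ is a real odd Schwartz function, and $D_{x}^{\alpha}\px f=\px f+\ell*f$.

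Let $g=\sqrt{\varphi'}\,f$. Integrating by parts in the first term and using the oddness of $\ell$ in the second, we get
\begin{equation}\label{sym}
\begin{split}
2\int\varphi f\,D_{x}^{\alpha}\px f\dd x
&=-\|g\|_{2}^{2}+\iint(\varphi(x)-\varphi(y))\,\ell(x-y)f(x)f(y)\dd x\dd y\\
&=-\|g\|_{2}^{2}+\iint\Gamma(x,y)\,(x-y)\ell(x-y)\,g(x)g(y)\dd x\dd y.
\end{split}
\end{equation}
Here, by the mean value theorem,
\[
\Gamma(x,y):=\frac{\varphi(x)-\varphi(y)}{(x-y)\sqrt{\varphi'(x)\varphi'(y)}}=\frac{\varphi'(z)}{\sqrt{\varphi'(x)\varphi'(y)}}
\]
for some $z$ between $x$ and $y$. With $\omega=(1+\delta|x-y|)^{\kappa}$, condition \eqref{slow} gives $\omega^{-1}\leq\Gamma\leq\omega$, and hence $|\Gamma-1|\leq\omega-1$.

The Fourier transform of $x\ell(x)$ is $1-q'$. So if $\Gamma$ is replaced by $1$, the right side of \eqref{sym} becomes
\[
-\frac{1}{2\pi}\int q'(\xi)|\widehat{g}(\xi)|^{2}\dd\xi\leq-2c_{0}\|g\|_{2}^{2}.
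\]
By Young's inequality, the error made in this replacement is at most
\[
\|g\|_{2}^{2}\int|x\ell(x)|\big((1+\delta|x|)^{\kappa}-1\big)\dd x.
\]
By dominated convergence, the last integral is less than $c_{0}$ when $\delta$ is small.
\end{proof}

The second lemma says that, at frequency $N$, the nonlinearity acts as transport by the low frequencies.

\begin{lem}\label{nonlin}
Let $N\geq4$ and $u\in L^{2}(\R)$ with $\px u\in L^{\infty}(\R)$. Put
\begin{equation}\label{abR}
a_{N}=S_{N/8}u,\qquad b_{N}=u-a_{N},\qquad R_{N}=P_{N}(u\px u)-a_{N}\px P_{N}u.
\end{equation}
Then
\begin{equation}\label{sup}
\|a_{N}\|_{\infty}\lesssim\|u\|_{\infty},\qquad\|\px a_{N}\|_{\infty}+N\|b_{N}\|_{\infty}\lesssim\|\px u\|_{\infty}.
\end{equation}
Moreover, uniformly over all $N$-slow functions $\varphi$,
\begin{equation}\label{Rbound}
\|\sqrt{\varphi}\,R_{N}\|_{2}\lesssim\|\px u\|_{\infty}\|\sqrt{\varphi}\,b_{N}\|_{2}.
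\end{equation}
\end{lem}

\begin{proof}
We drop the subscript from $a_{N}$ and $b_{N}$. The kernel $k$ of $S_{N/8}$ satisfies $\int k=1$, $\|k\|_{1}\lesssim1$ and $\|xk\|_{1}\lesssim N^{-1}$. Since $a=k*u$ and $b(x)=\int k(y)(u(x)-u(x-y))\dd y$, we obtain \eqref{sup}.

The Fourier transforms of $a$ and $a^{2}$ are supported in $|\xi|\leq N/2$. Hence $P_{N}u=P_{N}b$ and $P_{N}(u\px u)=\px P_{N}(ab+\frac12b^{2})$, so that
\[
R_{N}(x)=\int N^{2}K'(N(x-y))\Big(a(y)-a(x)+\tfrac12b(y)\Big)b(y)\dd y.
\]
By \eqref{sup}, the factor in large parentheses is $O\big(N^{-1}(1+N|x-y|)\|\px u\|_{\infty}\big)$. Using \eqref{slow} we find
\[
\sqrt{\varphi(x)}\,|R_{N}(x)|\lesssim\|\px u\|_{\infty}\int NG(N(x-y))\sqrt{\varphi(y)}\,|b(y)|\dd y,
\]
where $G(x)=(1+|x|)^{1+\kappa/2}|K'(x)|$ is integrable. Young's inequality gives \eqref{Rbound}.
\end{proof}

The last lemma serves only to translate the hypothesis and the conclusion of Theorem \ref{A} into dyadic terms.

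\begin{lem}\label{local}
Let $A$ be a derivative of order $\rho\geq0$. Let $I$ be an open interval, possibly unbounded, and let $I_{d}=I+(-d,d)$ with $d>0$. For $f\in L^{2}(\R)$,
\begin{align}
\sum_{N}N^{2\rho}\|P_{N}f\|_{L^{2}(I)}^{2}&\lesssim\|f\|_{2}^{2}+\|Af\|_{L^{2}(I_{d})}^{2},\label{in}\\
\|Af\|_{L^{2}(I)}^{2}&\lesssim\|f\|_{2}^{2}+\sum_{N}N^{2\rho}\|P_{N}f\|_{L^{2}(I_{d})}^{2},\label{out}
\end{align}
whenever the right side is finite. The constants depend only on $\rho$ and $d$.
\end{lem}

\begin{proof}
Let $Q_{N}$ have symbol $h(\xi/N)$, where $h\in C^{\infty}_{0}(\R\setminus\{0\})$. For any $g$, and any set $X$ at distance at least $d$ from the support of $g$, we have
\begin{equation}\label{Q}
\sum_{N}\|Q_{N}g\|_{2}^{2}\lesssim\|g\|_{2}^{2},\qquad\|Q_{N}g\|_{L^{2}(X)}\lesssim N^{-\rho-1}\|g\|_{H^{-\rho}}.
\end{equation}
The first bound follows from Plancherel's theorem. For the second, multiply the kernel $N\check{h}(Nx)$ by a fixed smooth function that vanishes near $0$ and equals $1$ for $|x|\geq d/2$. This does not change $Q_{N}g$ on $X$. Each Schwartz seminorm of the new kernel is $O(N^{-\rho-1})$, so its Fourier transform is $O(N^{-\rho-1}(1+|\xi|)^{-\rho})$, as required.

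The symbol $\sigma$ of $A$ is positively homogeneous of degree $\rho$, and it is smooth and nonzero away from the origin. To prove \eqref{in}, take $h(\xi)=(\psi(\xi)-\psi(2\xi))/\sigma(\xi)$, so that $N^{\rho}P_{N}f=Q_{N}Af$. Write $Af=g_{1}+g_{2}$, where $g_{1}\in L^{2}$ equals $Af$ on $I_{d}$ and $0$ elsewhere. Then $g_{2}$ vanishes on $I_{d}$, and $\|g_{2}\|_{H^{-\rho}}\lesssim\|f\|_{2}+\|g_{1}\|_{2}$. Apply the first bound in \eqref{Q} to $g_{1}$, and the second to $g_{2}$ with $X=I$.

To prove \eqref{out}, take $h=\overline{\sigma}$ on $\frac12\leq|\xi|\leq2$. For $g\in C^{\infty}_{0}(I)$ with $\|g\|_{2}=1$,
\[
\langle Af,g\rangle=\langle AS_{1/2}f,g\rangle+\sum_{N}N^{\rho}\langle P_{N}f,Q_{N}g\rangle.
\]
Split each inner product in the sum into integrals over $I_{d}$ and over $X=\R\setminus I_{d}$. The Cauchy-Schwarz inequality and \eqref{Q} give
\[
|\langle Af,g\rangle|\lesssim\|f\|_{2}+\Big(\sum_{N}N^{2\rho}\|P_{N}f\|_{L^{2}(I_{d})}^{2}\Big)^{1/2}+\sum_{N}N^{-1}\|f\|_{2},
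\]
and \eqref{out} follows by duality.
\end{proof}

\section{Weight functions}\label{s4}

Put $p=4(r-s)\geq0$ and $\kappa=2p+2$. For $\lambda\geq1$ define
\[
\varphi_{\lambda}(x)=\int_{-\infty}^{x}\frac{(1+\lambda y_{+})^{p}}{(1+|y|)^{p+2}}\dd y.
\]
We need four properties of these functions.
\begin{enumerate}
\item[(W1)] $\varphi_{\lambda},\varphi_{\lambda}'\leq2\lambda^{p}$ on $\R$, and $\varphi_{\lambda}\leq1$ on $(-\infty,0]$.
\item[(W2)] For fixed $0<d<\tau$, we have $\varphi_{\lambda}'\gtrsim\lambda^{p}$ on $[d,\tau]$ and $\varphi_{\lambda}\gtrsim\lambda^{p}$ on $[d,\infty)$.
\item[(W3)] $\varphi_{\lambda}\leq2^{p}\varphi_{\mu}$ whenever $\lambda\leq2\mu$.
\item[(W4)] $\varphi_{\lambda}'$ and $\varphi_{\lambda}$ are $\lambda$-slow.
\end{enumerate}
The first two follow from the definition and $\lambda y_{+}\leq1+\lambda y_{+}\leq\lambda(1+|y|)$, and the third from $1+\lambda y_{+}\leq2(1+\mu y_{+})$. For (W4), note that both quotients
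\[
\frac{1+\lambda x_{+}}{1+\lambda y_{+}}\qquad\text{and}\qquad\frac{1+|y|}{1+|x|}
\]
are at most $1+\lambda|x-y|$. This gives \eqref{slow} for $\varphi_{\lambda}'$, and therefore also for $\varphi_{\lambda}(x)=\int_{0}^{\infty}\varphi_{\lambda}'(x-z)\dd z$.

\section{Proof of Theorem \ref{A}}\label{s5}

Put $d=\epsilon/3$ and replace $u(x,t)$ by $u(x+x_{0}+d-vt,t)$. The new function lies in the class \eqref{class}, with the same norms, and satisfies
\begin{equation}\label{frame}
\partial_{t}u+v\px u-D_{x}^{\alpha}\px u+u\px u=0,\qquad A_{0}u_{0}\in L^{2}((-d,\infty)).
\end{equation}
The two intervals of integration in \eqref{main} become $(2d,\infty)$ and $(2d,\tau-d)$.

Let $\Lambda\geq1$ be a truncation parameter, and set
\[
u_{N}=P_{N}u,\qquad\lambda_{N}=\min\{\sqrt{N},\Lambda\},\qquad\chi_{N}=\varphi_{\lambda_{N}},\qquad e_{N}(t)=N^{s}\|\sqrt{\chi_{N}}\,u_{N}(t)\|_{2}.
\]
The exponent $p$ was chosen so that
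\begin{equation}\label{power}
N^{2s}\lambda_{N}^{p}\leq N^{2r},\qquad\text{with equality for }N\leq\Lambda^{2}.
\end{equation}
We shall bound
\[
E(t)=\sum_{N}e_{N}(t)^{2}\qquad\text{and}\qquad F(t)=\sum_{N}N^{2s+\alpha}\int\chi_{N}'u_{N}^{2}\dd x
\]
in $L^{\infty}(0,T)$ and $L^{1}(0,T)$ respectively, uniformly in $\Lambda$. By (W1) we have $E(t)\lesssim\Lambda^{p}\|u(t)\|_{H^{s}}^{2}$, so $E$ is bounded on $[0,T]$ for each $\Lambda$. This is the only purpose of the truncation.

\medskip
\noindent\fbox{\textsc{Step 1:}} \emph{One frequency.}
Let $N\geq4$. In the notation \eqref{abR}, applying $P_{N}$ to \eqref{frame} gives
\[
\partial_{t}u_{N}=-(v+a_{N})\px u_{N}+D_{x}^{\alpha}\px u_{N}-R_{N}.
\]
Since $s>\frac12$, both $u$ and $u^{2}$ belong to $C([0,T]:L^{2})$. Thus \eqref{frame} shows that $u_{N}\in C^{1}([0,T]:H^{k})$ for every $k$. We may therefore multiply by $2\chi_{N}u_{N}$ and integrate by parts:
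\begin{align*}
\frac{\mathrm{d}}{\mathrm{d}t}\int\chi_{N}u_{N}^{2}\dd x
&=\underbrace{\int(v+a_{N})\chi_{N}'u_{N}^{2}\dd x}_{B_{1}}+\underbrace{2\int\chi_{N}u_{N}D_{x}^{\alpha}\px u_{N}\dd x}_{B_{2}}\\
&\quad+\underbrace{\int\chi_{N}u_{N}\,(u_{N}\px a_{N}-2R_{N})\dd x}_{B_{3}}.
\end{align*}

\noindent\S1. We have $\|a_{N}(t)\|_{\infty}\lesssim\|u\|_{L^{\infty}_{T}H^{s}_{x}}$. Hence there is $N_{0}\geq4$, independent of $t$ and $\Lambda$, such that
\[
v+\|a_{N}(t)\|_{\infty}\leq\tfrac{c_{0}}{2}N^{\alpha}\qquad\text{and}\qquad\sqrt{N}\leq\delta N\qquad\text{for }N\geq N_{0}.
\]
For these $N$ the function $\chi_{N}'$ is $\delta N$-slow by (W4), and Lemma \ref{disp} gives
\[
B_{1}+B_{2}\leq-\frac{c_{0}}{2}N^{\alpha}\int\chi_{N}'u_{N}^{2}\dd x.
\]

\noindent\S2. To estimate $B_{3}$, write $b_{N}=\sum_{M\geq N/4}u_{M}$. In this sum $\lambda_{N}\leq2\lambda_{M}$, so $\chi_{N}\leq2^{p}\chi_{M}$ by (W3). Therefore
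\[
N^{s}\|\sqrt{\chi_{N}}\,b_{N}\|_{2}\lesssim\widetilde{e}_{N}:=\sum_{M\geq N/4}\Big(\frac{N}{M}\Big)^{s}e_{M}.
\]
Clearly $e_{N}\leq\widetilde{e}_{N}$. Since $s>0$, Young's inequality for sequences gives $\sum_{N}\widetilde{e}_{N}^{\,2}\lesssim E$. The weight $\chi_{N}$ is $N$-slow by (W4), so Lemma \ref{nonlin} yields
\[
N^{2s}|B_{3}|\lesssim\|\px u\|_{\infty}\big(e_{N}^{2}+e_{N}\widetilde{e}_{N}\big)\lesssim\|\px u\|_{\infty}\,\widetilde{e}_{N}^{\,2}.
\]

Altogether, for $N\geq N_{0}$ and almost every $t$,
\begin{equation}\label{one}
\frac{\mathrm{d}}{\mathrm{d}t}e_{N}^{2}+\frac{c_{0}}{2}N^{2s+\alpha}\int\chi_{N}'u_{N}^{2}\dd x\leq C\|\px u\|_{\infty}\,\widetilde{e}_{N}^{\,2}.
\end{equation}

\medskip
\noindent\fbox{\textsc{Step 2:}} \emph{Summation.}
Integrate \eqref{one} in time and then sum over $N\geq N_{0}$. By (W1) and \eqref{power}, the finitely many terms with $N<N_{0}$ contribute at most $C\|u(t)\|_{2}^{2}$ to $E(t)$ and to $F(t)$. We obtain
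\begin{equation}\label{sum}
E(t)+\frac{c_{0}}{2}\int_{0}^{t}F(t')\dd t'\leq E(0)+C+C\int_{0}^{t}\|\px u(t')\|_{\infty}E(t')\dd t'
\end{equation}
for every $t\in[0,T]$. To bound $E(0)$, use (W1) and \eqref{power}, and then \eqref{in} with $I=(0,\infty)$:
\begin{align*}
E(0)&\leq\sum_{N}N^{2s}\|P_{N}u_{0}\|_{2}^{2}+2\sum_{N}N^{2r}\|P_{N}u_{0}\|_{L^{2}((0,\infty))}^{2}\\
&\lesssim\|u_{0}\|_{H^{s}}^{2}+\|A_{0}u_{0}\|_{L^{2}((-d,\infty))}^{2}.
\end{align*}
Since $E$ is bounded and $\px u\in L^{1}_{T}L^{\infty}_{x}$, Gronwall's inequality applies to \eqref{sum}. It gives
\[
\sup_{0\leq t\leq T}E(t)+\int_{0}^{T}F(t)\dd t\leq C,
\]
with $C$ independent of $\Lambda$. Keep only the terms with $N\leq\Lambda^{2}$, bound their weights from below by (W2) and \eqref{power}, and let $\Lambda\to\infty$. By monotone convergence,
\[
\sup_{0\leq t\leq T}\sum_{N}N^{2r}\|u_{N}(t)\|_{L^{2}((d,\infty))}^{2}+\int_{0}^{T}\sum_{N}N^{2r+\alpha}\|u_{N}(t)\|_{L^{2}((d,\tau))}^{2}\dd t\leq C.
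\]
Finally, apply \eqref{out} to $f=u(t)$, first with $A=A_{1}$ and $I=(2d,\infty)$, and then with $A=A_{2}$ and $I=(2d,\tau-d)$. Since $\rho\leq r$, this proves \eqref{main}. \qed

\end{document}
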